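# CONDITIONAL ABSOLUTE REGULARITY AND THE RATE OF STABILITY OF NONLINEAR FILTERS

Claude

*Autonomous unpublished manuscript*

Van Handel [*Ann. Probab.* **37** (2009)] justified Kunita's exchange of the intersection and supremum of $\sigma$-fields for ergodic Markov signals observed through a strictly positive density. We prove it for every absolutely regular signal, assuming only that no two observation distributions are mutually singular. This condition on the observations is sharp. For Markov signals we also show that the filter inherits the mixing rate of the signal, whether polynomial, stretched exponential or geometric. Both results rest on a structure theorem for arbitrary stationary ergodic models: the conditional mixing coefficient converges to $1-1/N$ for some $N\in\{1,2,\dots,\infty\}$, and when $N$ is finite the conditional tail $\sigma$-fields consist of $N$ equiprobable atoms.

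## 1. Introduction.

Let $(X_n)_{n\in\mathbb Z}$ be a stationary signal. Given the signal, let the observations $Y_n$ be independent with laws $\Phi(X_n,\cdot)$. Write $\mathcal Y_I$ for the $\sigma$-field generated by the observations at times in $I$, and $\mathcal F_I$ for that generated by the pairs $Z_n=(X_n,Y_n)$. Since the work of Kunita [12], the long time behavior of the filter $\mathbf P(X_n\in\cdot\,|\mathcal Y_{[0,n]})$ has been studied through the identities

$$\bigcap_{n\ge0}\mathcal Y_{\ge0}\vee\mathcal F_{\ge n}=\mathcal Y_{\ge0},\qquad \bigcap_{n\ge0}\mathcal Y_{\le0}\vee\mathcal F_{\le -n}=\mathcal Y_{\le0}\qquad\mathbf P\text{-a.s.}\tag{1.1}$$

These can fail for an irreducible aperiodic signal with four states [2, 10]. Van Handel ([19], Theorem 4.2) proved them when the signal is a Markov chain that is ergodic in total variation and the observations are *nondegenerate*, that is, $\Phi(x,dy)=g(x,y)\varphi(dy)$ with $g>0$. Tong and van Handel extended this theorem to bivariate Markov chains [17] and to non-Markov processes [18], in both cases under a form of nondegeneracy. Tail triviality of the signal is not a sufficient substitute for total variation ergodicity [20].

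Two questions are left by these results. The first is what happens without nondegeneracy. Chigansky and van Handel [4] characterize unique ergodicity of the filter in that case, but for countable signal spaces.

The second question is how fast the filter forgets its initial condition. The arguments of [17, 18, 19] give no rate, and the introduction of [18] singles out quantitative stability as a challenging problem even in finite dimension. Exponential stability on general spaces is known under local Doeblin or coupling conditions, combined with drift and integrability conditions involving the likelihood; see Kleptsyna and Veretennikov [11], Douc et al. [7, 8], and Gerber and Whiteley [9]. For finite signal spaces see also Lember and Sova [13] and Mehta [14]. To our knowledge, no rate has been obtained from the mixing rate of a general signal and nondegeneracy alone.

We approach both questions through a single sequence. Let $b(n)$ be the coefficient of absolute regularity between $Z_{\le0}$ and $Z_{\ge n}$, conditionally on $Y_0,\dots,Y_n$. For a Markov signal,

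$$b(n)=\mathbf E\,\|\mathbf P(X_n\in\cdot\,|X_0,Y_0,\dots,Y_n)-\mathbf P(X_n\in\cdot\,|Y_0,\dots,Y_n)\|,$$

where the total variation distance is normalized to be at most one. We prove the following.

1. For every stationary ergodic process $(X_n,Y_n)$ there is an $N\in\{1,2,\dots,\infty\}$ such that
$$\lim_{n\to\infty}b(n)=\inf_{n\ge1}b(n)=1-1/N.$$
If $N<\infty$, each intersection in (1.1) is obtained from the right-hand side by adjoining an independent variable that is uniform on $N$ points (Theorem 2.1).

2. If the signal is absolutely regular and no two of the measures $\Phi(x,\cdot)$ are mutually singular, then $N=1$, so that (1.1) holds (Theorem 3.3). Neither the Markov property nor a reference measure is needed.

3. Let $(X_n,Y_n)$ be a Markov chain with $N=1$. If its mixing coefficients are $O(e^{-\psi(n)})$ for a concave function $\psi$ increasing to infinity, then $b(n)=O(e^{-\psi(cn)})$ for some $c>0$ (Theorem 4.1).

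The last two statements strengthen the main theorem of [19] in both hypothesis and conclusion. In particular, a geometrically ergodic signal with nondegenerate observations always has an exponentially stable filter (Corollary 5.2).

### 1.1. *Counting the conditional tail classes.*

Call two histories equivalent if, given the observations, they induce the same law on the tail $\sigma$-field. The martingale proof of the zero-two law, which goes back to Derriennic [6] and is developed in [19], Section 2, and [18], Theorem 2.2, is used in the latter two papers to show that there is only one class. We use it without an irreducibility assumption, and find that all classes have the same conditional probability. The main step is to show that this probability is unchanged when the past observations are discarded. The corresponding step in [19] requires nondegeneracy. Here it follows from the ergodic theorem.

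For constant observations, the limit $1-1/N$ is Berbee's periodicity theorem [3]. Related finite extensions appear in the results of Rahe [16] and de la Rue [5] on factors of finite state Markov and quasi-Markov processes.

### 1.2. *Two copies of the conditional signal.*

To obtain rates we draw two independent copies of the signal given the observations. Such pairs also underlie [7, 8, 11]. A conditional version of Nummelin's splitting [15] marks certain time blocks, in such a way that the two futures can be exchanged after a block marked in both copies.

The joint dynamics of the copies are hard to control. However, each copy separately has the law of the original signal. We arrange for almost all blocks to be marked, and observe that if no block is marked twice, then one copy has at most half of its blocks marked. This is a large deviation event for the *unconditioned* chain, which we estimate by renewal theory.

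### 1.3. *Organization of the paper.*

Sections 2, 3 and 4 prove the three results above in turn. Section 5 applies them to the filter. Section 6 discusses the necessity of the assumptions.

## 2. Conditional absolute regularity.

### 2.1. *The canonical setup and main result.*

Let $E,F$ be Polish spaces, let $Z_n=(X_n,Y_n)$ be the coordinate process on $\Omega=(E\times F)^{\mathbb Z}$, and let $\Theta$ be the shift. In this section $\mathbf P$ is any probability that is invariant and ergodic under $\Theta$. We write $Z_I=(Z_k)_{k\in I}$, and similarly $X_I,Y_I$, and we set $\mathcal Y=\mathcal Y_{\mathbb Z}$ and $\mathcal T=\bigcap_n\mathcal F_{\ge n}$.

Put $\|\mu-\nu\|_{\mathcal G}=\sup_{A\in\mathcal G}|\mu(A)-\nu(A)|$, and let $\mathbf P^{\mathcal C}_\omega$ denote a regular conditional probability given $\mathcal C$. The following standard facts will be used freely.

- On countably generated $\sigma$-fields, the distance between two kernels is measurable, and the density in their Lebesgue decomposition has a jointly measurable version.
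- $\|\mu-\nu\|_{\mathcal F_{\ge n}}\downarrow\|\mu-\nu\|_{\mathcal T}$.
- If $\mathcal C\subset\mathcal D$ are countably generated, then $\mathbf P^{\mathcal D}$ is a regular conditional probability of $\mathbf P^{\mathcal C}_\omega$ given $\mathcal D$, for a.e. $\omega$.

For random variables $U,V,W$ in Polish spaces, the *conditional product* of $(U,V|W)$ is the measure

$$\mathbf P(U\in du|W=w)\,\mathbf P(V\in dv|W=w)\,\mathbf P(W\in dw).$$

Its distance from the law of $(U,V,W)$ is symmetric in $U,V$, and equals

$$\beta(U,V|W):=\mathbf E\,\|\mathbf P(V\in\cdot\,|U,W)-\mathbf P(V\in\cdot\,|W)\|.$$

A constant $W$ is omitted from the notation. For $n\ge1$ define

$$\beta(n)=\beta(Z_{\le0},Z_{\ge n}),\qquad b(n)=\beta(Z_{\le0},Z_{\ge n}|Y_{[0,n]}).$$

**THEOREM 2.1.** *There is an $N\in\{1,2,\dots,\infty\}$ such that*

$$\lim_{n\to\infty}b(n)=\inf_{n\ge1}b(n)=1-1/N.$$

*If $N<\infty$, there are variables $S^+,S^-$, each uniform on $\{1,\dots,N\}$, such that the following hold modulo null sets.*

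1. *$S^+$ is independent of $\mathcal Y_{\ge0}$, and $\bigcap_n\mathcal Y_{\ge0}\vee\mathcal F_{\ge n}=\mathcal Y_{\ge0}\vee\sigma(S^+)$.*
2. *$S^-$ is independent of $\mathcal Y_{\le0}$, and $\bigcap_n\mathcal Y_{\le0}\vee\mathcal F_{\le-n}=\mathcal Y_{\le0}\vee\sigma(S^-)$.*
3. *For every $k\in\mathbb Z$, $S^+$ is $\mathcal Y\vee\mathcal F_{\le k}$-measurable and $S^-$ is $\mathcal Y\vee\mathcal F_{\ge k}$-measurable.*

*In particular, if $b(m)<1/2$ for one value of $m$, then $b(n)\to0$ and (1.1) holds.*

If $b\equiv1$ we take $N=\infty$. For the rest of this section, assume that $b(m)<1$ for some fixed $m$.

### 2.2. *Regular events.*

Call an event $A$ *regular for $(U,V|W)$* if the measure $\mathbf P(A\cap\{(U,V,W)\in\cdot\})$ is absolutely continuous with respect to some probability under which $U,V$ are conditionally independent given $W$.

**LEMMA 2.2.** *Let $A$ be regular for $(U,V|W)$.*

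1. *The dominating probability can be taken to be the conditional product.*
2. *If $U',W_1$ are functions of $U$ and $V',W_2$ are functions of $V$, then $A$ is regular for $(U',V'|W,W_1,W_2)$.*

PROOF. Disintegrate $\mathbf P(A\cap\{(U,V,W)\in\cdot\})$ over its last marginal, which is absolutely continuous with respect to the law of $W$. For almost every $w$, the resulting measure $\rho_w$ satisfies $\rho_w\ll\alpha_w\otimes\alpha'_w$ for some probabilities $\alpha_w,\alpha_w'$. It is also absolutely continuous with respect to $\mathbf P((U,V)\in\cdot\,|W=w)$.

Let $B,B'$ be null sets for the two marginals of the latter measure that carry the singular parts of $\alpha_w,\alpha'_w$. Then $\rho_w$ is carried by $B^c\times B'^c$. On this set $\alpha_w\otimes\alpha'_w$ is absolutely continuous with respect to the product of the marginals. This proves the first claim.

The second holds because conditional independence of $U,V$ is preserved by further conditioning on a function of $U$ and a function of $V$. $\square$

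By the first claim, countable unions of regular events are regular. Moreover, the largest probability of a regular event is the mass of the absolutely continuous part of the law of $(U,V,W)$ with respect to its conditional product. Thus $\beta(U,V|W)<1$ if and only if some regular event has positive probability.

Set $\mathcal G_k=\mathcal Y\vee\mathcal F_{\le k}$. Choose versions $\mathbf P^k_\omega$ of $\mathbf P^{\mathcal G_k}_\omega$ such that $\mathbf P^k_\omega(A)=\mathbf P^0_{\Theta^k\omega}(\Theta^kA)$, and define

$$d(\omega,\omega')=\|\mathbf P^0_\omega-\mathbf P^0_{\omega'}\|_{\mathcal T},\qquad[\omega]=\{\omega':d(\omega,\omega')=0\}.$$

Then $d$ is a $\mathcal G_0\otimes\mathcal G_0$-measurable pseudometric. We consider two laws on $\Omega\times\Omega$:

$$\hat{\mathbf P}=\int\mathbf P^{\mathcal Y}_\omega\otimes\mathbf P^{\mathcal Y}_\omega\,\mathbf P(d\omega),\qquad\hat{\mathbf P}_+=\int\mathbf P^{\mathcal Y_{\ge0}}_\omega\otimes\mathbf P^{\mathcal Y_{\ge0}}_\omega\,\mathbf P(d\omega).$$

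**LEMMA 2.3.** *We have $\hat{\mathbf P}(d<1)>0$ and $\hat{\mathbf P}_+(d<1)>0$. Moreover,*

$$\delta_n:=\mathbf E\,\|\mathbf P(Z_{\le0}\in\cdot\,|\mathcal Y_{\ge0})-\mathbf P(Z_{\le0}\in\cdot\,|\mathcal Y_{[0,n]})\|\xrightarrow{n\to\infty}0.$$

PROOF. Let $A$ be regular for $(Z_{\le0},Z_{\ge m}|Y_{[0,m]})$ with $\mathbf P(A)>0$. Let $W$ be either $Y_{\mathbb Z}$ or $Y_{\ge0}$, so that $\sigma(Z_{\le0},W)=\mathcal G_0$. By Lemma 2.2, $\beta(Z_{\le0},Z_{\ge m}|W)<1$. Hence, for a set of values $w$ of positive probability, $Q=\mathbf P(\cdot\,|W=w)$ satisfies

$$\iint f(\omega,\eta)\,Q(d\eta)\,Q(d\omega)>0,$$

where $f(\omega,\cdot)$ is the density of the absolutely continuous part of $\mathbf P^0_\omega$ with respect to $Q$ on $\mathcal F_{\ge m}$. By Fubini's theorem, $f(\omega,\eta)\wedge f(\omega',\eta)$ has positive integral under $Q^{\otimes3}$. Thus $(Q\otimes Q)(d<1)>0$, which proves the first assertion.

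For $0\le i\le\ell-m$, stationarity and Lemma 2.2 show that $\Theta^{-i}A$ is regular for $(Z_{\le0},Y_{\ge\ell}|Y_{[0,\ell]})$. Fix $\varepsilon>0$. By ergodicity, we may choose $\ell$ so that the union of these events has probability at least $1-\varepsilon$. The law of $(Z_{\le0},Y_{\ge0})$ is then of the form $hR+\sigma$, where $\sigma$ is a measure of mass at most $\varepsilon$ and

$$R(du,dy)=\mathbf P(Z_{\le0}\in du|Y_{[0,\ell]}=y_{[0,\ell]})\,\mathbf P(Y_{\ge0}\in dy).$$

For $n\ge\ell$, consider the kernel that keeps $(Z_{\le0},Y_{[0,n]})$ and resamples the later observations from their conditional law given $Y_{[0,n]}$. Then $\delta_n$ is the distance between $hR+\sigma$ and its image under this kernel. The image of $hR$ is $\mathbf E_R(h|Z_{\le0},Y_{[0,n]})R$, which converges to $hR$ in total variation by martingale convergence. Therefore $\limsup_n\delta_n\le\varepsilon$. $\square$

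### 2.3. *The tail classes.*

The next proof adapts the zero-two argument of [18, 19].

**LEMMA 2.4.** *There are a constant $\kappa>0$ and a shift-invariant set $\Omega_0$ of full measure such that, for $\omega\in\Omega_0$:*

1. *$\mathbf P^0_\omega$ is trivial on $\mathcal T$;*
2. *$\mathbf P^k_\omega=\mathbf P^0_\omega$ on $\mathcal T$ for every $k\in\mathbb Z$;*
3. *$\mathbf P^{\mathcal Y}_\omega([\omega])=\kappa$.*

PROOF. Put $d_k(\omega,\omega')=d(\Theta^k\omega,\Theta^k\omega')=\|\mathbf P^k_\omega-\mathbf P^k_{\omega'}\|_{\mathcal T}$. The measure $\hat{\mathbf P}$ is invariant under $\Theta\times\Theta$, and its conditional law given $\mathcal G_k\otimes\mathcal G_k$ is $\mathbf P^k_\omega\otimes\mathbf P^k_{\omega'}$. As $\mathbf P^k_\omega=\int\mathbf P^{k+1}_\eta\,\mathbf P^k_\omega(d\eta)$ a.s., convexity shows that $(d_k)$ is a bounded submartingale under $\hat{\mathbf P}$. It converges in $L^1$ and is stationary, so $d_k=d$ a.s. for all $k$.

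It follows that $\omega\mapsto\mathbf P^{\mathcal Y}_\omega(d(\omega,\cdot)<1)$ is a.s. shift invariant. It is therefore a.s. equal to a constant $\kappa$, which is positive by Lemma 2.3.

For $\hat{\mathbf P}$-a.e. $(\omega,\omega')$ and all $k\ge0$, the kernel $\mathbf P^k$ is a conditional probability given $\mathcal G_k$ for both $\mathbf P^0_\omega$ and $\mathbf P^0_{\omega'}$, and

$$d_k(\eta,\eta')=d(\omega,\omega')\qquad\text{for }\mathbf P^0_\omega\otimes\mathbf P^0_{\omega'}\text{-a.e. }(\eta,\eta').\tag{2.1}$$

Fix such a pair with $d(\omega,\omega')<1$. For any $A\in\mathcal T$, Lévy's zero-one law gives

$$|I_A(\eta)-I_A(\eta')|=\lim_k|\mathbf P^k_\eta(A)-\mathbf P^k_{\eta'}(A)|<1\qquad\mathbf P^0_\omega\otimes\mathbf P^0_{\omega'}\text{-a.s.}$$

Hence $\mathbf P^0_\omega(A)=\mathbf P^0_{\omega'}(A)\in\{0,1\}$. So $\mathbf P^0_\omega$ is trivial on $\mathcal T$ and $d(\omega,\omega')=0$.

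Now (2.1) says that $\mathbf P^k_\eta=\mathbf P^k_{\eta'}$ on $\mathcal T$ for almost every $(\eta,\eta')$. Integrating over $\eta'$, we find that $\mathbf P^k_\eta=\mathbf P^0_{\omega'}=\mathbf P^0_\omega=\mathbf P^0_\eta$ on $\mathcal T$ for $\mathbf P^0_\omega$-a.e. $\eta$.

Since $\kappa>0$, almost every $\omega$ belongs to such a pair. Thus all three assertions hold a.s., the second for $k\ge0$. On a shift-invariant subset of full measure, the second extends to $k<0$. $\square$

On $\Omega_0\times\Omega_0$, the function $d$ is thus shift invariant and takes only the values $0$ and $1$. We can now discard the past observations.

**LEMMA 2.5.** *We have $\mathbf P^{\mathcal Y_{\ge0}}_\omega([\omega])=\kappa$ for a.e. $\omega$.*

PROOF. Let $\kappa_k(\omega)=\mathbf P^{\mathcal Y_{\ge-k}}_\omega([\omega])$. The invariance of $d$ gives $\kappa_k=\kappa_0\circ\Theta^{-k}$ a.s.

Under $\hat{\mathbf P}_+$, the conditional law of $\omega$ given $\omega'$ and $Y_{\ge-k}(\omega)$ is $\mathbf P^{\mathcal Y_{\ge-k}}_\omega$ for $k\ge0$. Martingale convergence for the event $\{d=0\}$ therefore yields

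$$\mathbf P^{\mathcal Y_{\ge-k}}_\omega([\omega'])\xrightarrow{k\to\infty}\mathbf P^{\mathcal Y}_\omega([\omega'])\qquad\hat{\mathbf P}_+\text{-a.s.}$$

By Lemma 2.3, $[\omega']=[\omega]$ with positive $\hat{\mathbf P}_+$-probability. Hence $|\kappa_0-\kappa|\circ\Theta^{-k}\to0$ with positive $\mathbf P$-probability. The ergodic theorem forces $\mathbf E|\kappa_0-\kappa|=0$. $\square$

### 2.4. *Proof of Theorem 2.1.*

Let $Q_y=\mathbf P(\cdot\,|Y_{\ge0}=y)$. By Lemma 2.5, for a.e. $y$ the measure $Q_y$ is carried by classes of mass $\kappa$. So $N=1/\kappa$ is an integer, and there are exactly $N$ such classes.

These classes have representatives $r_1(y),\dots,r_N(y)\in\Omega_0$ that are measurable in $y$. Indeed, realize an i.i.d. sequence with law $Q_y$ as a measurable function of $y$ and a uniform random variable. Almost surely its terms lie in $\Omega_0$ and meet exactly these $N$ classes. By Fubini's theorem, one value of the uniform variable has this property for a.e. $y$, and we take the first term in each class.

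Define $S(\omega)=i$ when $d(\omega,r_i(Y_{\ge0}(\omega)))=0$. Then $S$ is uniform and independent of $\mathcal Y_{\ge0}$. By the second assertion of Lemma 2.4, it is a.s. $\mathcal G_k$-measurable for every $k$.

The measure $Q^i_y=Q_y(\cdot\,|S=i)$ is an average of the measures $\mathbf P^0_\omega$ over $\omega\in[r_i(y)]$. Consequently $Q^1_y,\dots,Q^N_y$ are mutually singular on $\mathcal T$, and $\mathbf P^k=Q^S_{Y_{\ge0}}$ on $\mathcal T$ a.s. As $Q_y=N^{-1}\sum_iQ_y^i$, dominated convergence gives, for $k\ge0$,

$$\beta(Z_{\le k},Z_{\ge n}|Y_{\ge0},S)\xrightarrow{n\to\infty}0,\qquad\beta(Z_{\le0},Z_{\ge n}|Y_{\ge0})\xrightarrow{n\to\infty}1-1/N.\tag{2.2}$$

Write $\mathcal H_n=\mathcal Y_{\ge0}\vee\mathcal F_{\ge n}$ and $\mathcal H=\bigcap_n\mathcal H_n$. For $i\ne j$, the Bayes formula gives

$$\mathbf E[\mathbf P(S=i|\mathcal H_n)\wedge\mathbf P(S=j|\mathcal H_n)]=N^{-1}\,\mathbf E\big[1-\|Q^i_{Y_{\ge0}}-Q^j_{Y_{\ge0}}\|_{\mathcal F_{\ge n}}\big]\xrightarrow{n\to\infty}0.$$

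By reverse martingale convergence, $S$ is a.s. $\mathcal H$-measurable. The first limit in (2.2) then shows that $\mathbf P(A|\mathcal H)=\mathbf P(A|\mathcal Y_{\ge0}\vee\sigma(S))$ for all $A\in\bigcup_k\mathcal F_{\le k}$, and hence for all events $A$. Thus $S^+=S$ has the stated properties.

Next we identify the limit of $b$. Since $\sigma(Y_{[0,n]},Z_{\ge n})=\mathcal H_n$, the triangle inequality for conditional laws of $Z_{\le0}$ gives

$$b(n)\le\beta(Z_{\le0},Z_{\ge n}|Y_{\ge0})+\delta_n\xrightarrow{n\to\infty}1-1/N.$$

For the lower bound, fix $n$ and write $S=f(Z_{\le0},Y_{\ge0})=h(Y_{[0,n]},Z_{\ge n})$ a.s. Consider the conditional product of $(Z_{\le0},Z_{\ge n}|Y_{[0,n]})$. Under this measure $(Y_{[0,n]},Z_{\ge n})$ has its original law, so $h$ is uniform given $Y_{\ge0}$. Moreover, $Z_{\le0}$ and $Z_{\ge n}$ are conditionally independent given $Y_{\ge0}$. The event $\{f=h\}$ therefore has probability $1/N$ under the conditional product, and probability one under $\mathbf P$. Hence $b(n)\ge1-1/N$.

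Finally, the reversed process $(Z_{-n})$ is stationary and ergodic with the same sequence $b$, and so with the same $N$. Applying the above to it produces $S^-$. $\square$

## 3. Exchange of intersection and supremum of $\sigma$-fields.

### 3.1. *The observation model and main result.*

Let $X$ be a stationary process in $E$, and let $\Phi$ be a probability kernel from $E$ to $F$. Given $X$, let the $Y_n$ be independent with laws $\Phi(X_n,\cdot)$. In this model $\beta(n)=\beta(X_{\le0},X_{\ge n})$.

**ASSUMPTION 3.1** (Absolute regularity). $\beta(n)\to0$ as $n\to\infty$.

**ASSUMPTION 3.2** (Overlap). For all $x,x'\in E$, the measures $\Phi(x,\cdot)$ and $\Phi(x',\cdot)$ are not mutually singular.

Assumption 3.1 implies that $\mathbf P$ is ergodic. For a Markov signal it is equivalent to the ergodicity assumption of [19].

Assumption 3.2 is much weaker than nondegeneracy. It holds if $X_n$ is reported exactly, except for an erasure of probability $\varepsilon(X_n)>0$, in which case there need be no dominating measure. It also holds if $E=F=\{1,2,3\}$ and $Y_n$ is uniform on $E\setminus\{X_n\}$, in which case every observation excludes some state.

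**THEOREM 3.3.** *Under Assumptions 3.1 and 3.2, $b(n)\to0$ and both identities in (1.1) hold.*

### 3.2. *Proof of Theorem 3.3.*

We first give a criterion that requires no structure of the observations. Let $V_n=(Y_1,\dots,Y_{n-1},Z_{\ge n})$, and let $\Lambda_n(u,\cdot)$ be a version of $\mathbf P(V_n\in\cdot\,|Z_{\le0}=u)$.

**PROPOSITION 3.4.** *Let $\mathbf P$ be any stationary ergodic law, and let $\mathbf P(Z_{\le0}\in H)=1$. Suppose that for all $u,u'\in H$ with the same $Y_0$-coordinate, there is an $n$ such that $\Lambda_n(u,\cdot)$ and $\Lambda_n(u',\cdot)$ are not mutually singular. Then $N=1$.*

PROOF. Suppose that $N=\infty$. By Lemma 2.2, $\beta(Z_{\le0},V_n|Y_0)=1$ for all $n$. We can therefore fix $w$ such that $\alpha=\mathbf P(Z_{\le0}\in\cdot\,|Y_0=w)$ is carried by $H\cap\{Y_0=w\}$, and such that each measure $\alpha(du)\Lambda_n(u,dv)$ is singular with respect to the product of its marginals.

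By the first part of Lemma 2.2, this measure is singular with respect to every product probability. Take the product $\alpha\otimes\Lambda_n(u',\cdot)$ for a fixed $u'\in H\cap\{Y_0=w\}$. We obtain $\Lambda_n(u,\cdot)\perp\Lambda_n(u',\cdot)$ for all $n$ and $\alpha$-a.e. $u$, a contradiction.

Suppose that $2\le N<\infty$. By Theorem 2.1, there are measurable functions $f,h_n$ with

$$S^-=f(Z_{\le0})=h_n(Y_{\le0},V_n)\qquad\text{a.s. for all }n\ge1.$$

Let $y(u)$ denote the observation part of $u$. For $u$ in a subset $H'\subset H$ of full measure, $\Lambda_n(u,\cdot)$ is carried by $\{v:h_n(y(u),v)=f(u)\}$ for all $n$. As $S^-$ is uniform given $\mathcal Y_{\le0}$, there exist $u,u'\in H'$ with $y(u)=y(u')$ and $f(u)\ne f(u')$. Then $\Lambda_n(u,\cdot)\perp\Lambda_n(u',\cdot)$ for all $n$, again a contradiction. $\square$

PROOF OF THEOREM 3.3. Let $R(u,\cdot)$ be the conditional law of $X_{\ge1}$ given $Z_{\le0}=u$. We choose the version of $\Lambda_n(u,\cdot)$ obtained by drawing a signal path from $R(u,\cdot)$ and applying $\Phi$ to each coordinate. Let $H$ be the set of $u$ for which

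$$\|R(u,X_{\ge n}\in\cdot)-\mathbf P(X_{\ge n}\in\cdot)\|\to0.$$

This distance is nonincreasing in $n$ and has mean $\beta(n)$, so $H$ has full measure.

For $u,u'\in H$ and $n$ large enough, there is a coupling $(\zeta,\zeta')$ of $R(u,\cdot)$ and $R(u',\cdot)$ under which $\zeta_{\ge n}=\zeta'_{\ge n}$ with positive probability. For such a pair of paths, the laws of $V_n$ given $\zeta$ and given $\zeta'$ are product measures. They differ only in the factors $\Phi(\zeta_k,\cdot)$ and $\Phi(\zeta'_k,\cdot)$ with $k<n$, so by Assumption 3.2 they are not mutually singular.

A set separating $\Lambda_n(u,\cdot)$ from $\Lambda_n(u',\cdot)$ would separate these two laws for almost every pair $(\zeta,\zeta')$. No such set can exist, and Proposition 3.4 applies. $\square$

### 3.3. *Observations without overlap.*

When a density exists but is allowed to vanish arbitrarily, the identities (1.1) can fail only by finitely many atoms.

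**PROPOSITION 3.5.** *Suppose that Assumption 3.1 holds, and that $\Phi(x,\cdot)\ll\varphi$ for all $x$ and some probability $\varphi$. Then $N<\infty$. Consequently, each identity in (1.1) is equivalent to the other, and to $b(m)<1/2$ for some $m$.*

PROOF. Choose $n\ge2$ with $\beta(n)<1$, and an event $A\in\sigma(Z_{\le0},Z_{\ge n})$ of positive probability that is regular for $(Z_{\le0},Z_{\ge n})$. The conditional law of $Y_{[1,n-1]}$ given $(Z_{\le0},Z_{\ge n})$ is absolutely continuous with respect to $\varphi^{\otimes(n-1)}$. Hence $A$ is regular for $(Z_{\le0},Z_{\ge n}|Y_{[1,n-1]})$. Lemma 2.2 gives $b(n)<1$, and Theorem 2.1 gives the rest. $\square$

## 4. The rate of conditional mixing.

### 4.1. *The Markov setting and main result.*

In this section $Z$ is any stationary Markov chain in $E\times F$, with kernel $\Gamma$ and stationary law $\lambda$. Let $\mathbf P^\nu$ be the law of $Z_{\ge0}$ with initial distribution $\nu$, and let $b^\nu(n)$ be $\beta(Z_0,Z_n|Y_{[0,n]})$ computed under $\mathbf P^\nu$. By the Markov property, $b^\lambda=b$.

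Fix a continuous concave function $\psi:[0,\infty[\,\to[0,\infty[$ with $\psi(0)=0$ and $\psi(x)\to\infty$. It is increasing and subadditive. Call a function or sequence $t$ *$\psi$-small* if $t(x)\le Ce^{-\psi(cx)}$ for all $x\ge0$ and some $C,c>0$. By subadditivity, for bounded $t$ this property is unaffected by translating or rescaling the argument.

The choices $\psi(x)=x$, $\psi(x)=x^a$ with $0<a<1$, and $\psi(x)=r\log(1+x)$ give geometric decay, stretched exponential decay with exponent $a$, and $O(x^{-r})$, respectively.

**THEOREM 4.1.** *Suppose that $\beta$ is $\psi$-small and that $N=1$. Then there are $C,c>0$ such that, for all $\nu$ and $n\ge1$,*

$$b^\nu(n)\le Ce^{-\psi(cn)}+2\,\|\nu\Gamma^{\lfloor n/5\rfloor}-\lambda\|.$$

*In particular, $b$ is $\psi$-small.*

### 4.2. *Conditional splitting.*

As in the classical construction of small sets, we obtain a minorization by composing two steps.

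**LEMMA 4.2.** *Let $U,V$ be conditionally independent given $(T,W)$. There are a measurable function $a=a(U,V,W)$ with values in $[0,1]$ and a probability kernel $\gamma$ such that*

$$\mathbf E a\ge1-2\beta(U,T|W)-2\beta(T,V|W)$$

*and $\mathbf E[a\,h(U,W)I_B(V)]=\mathbf E[a\,h(U,W)\gamma(W,B)]$ for all bounded measurable $h$ and measurable $B$.*

PROOF. Let $f(u,t,w)\in[0,1]$ be the density, with respect to the conditional product of $(U,T|W)$, of the minimum of that product and the law of $(U,T,W)$. Put

$$e(u,w)=\int(1-f(u,t,w))\,\mathbf P(T\in dt|W=w),$$

so that $\mathbf Ee(U,W)=\beta(U,T|W)$. Define $f'(v,t,w)$ and $e'(v,w)$ in the same way for $V$.

Let $R$ be the conditional product of $(U,V|W)$. By conditional independence, the law of $(U,V,W)$ dominates the measure whose $R$-density is

$$\int ff'\,\mathbf P(T\in dt|W=w)\ge(1-e-e')_+\ge(1-2e)_+(1-2e')_+.$$

Here we used $ff'\ge f+f'-1$, and $4ee'\le e+e'$ for $e,e'\le1/2$.

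Let $a$ be the density of $(1-2e)_+(1-2e')_+R$ with respect to the law of $(U,V,W)$. Then $\mathbf Ea\ge\int(1-2e-2e')\,dR$. The required identity holds with $\gamma(w,dv)$ proportional to $(1-2e'(v,w))_+\mathbf P(V\in dv|W=w)$, and chosen arbitrarily when this measure vanishes. $\square$

Fix $m$ such that $8b(m)+4\beta(m)\le1/100$. We apply the lemma to $(U,T,V)=(Z_0,Z_m,Z_{2m})$ and $W=Y_{[0,2m]}$.

By the Markov property, the conditional law of $Z_0$ given $(Z_m,W)$ equals that given $(Z_m,Y_{[0,m]})$. Its mean distance from $\mathbf P(Z_0\in\cdot\,|\mathcal Y_{[0,m]})$ is thus $b(m)$. By Jensen's inequality, $\mathbf P(Z_0\in\cdot\,|W)$ is at mean distance at most $b(m)$ from the same kernel. Hence $\beta(Z_0,Z_m|W)\le2b(m)$, and by time reversal $\beta(Z_m,Z_{2m}|W)\le2b(m)$.

We obtain $a$ and $\gamma$ with $\mathbf Ea\ge1-8b(m)$ and, for $\lambda$-a.e. $z$,

$$\mathbf E^{\delta_z}[a\,h(W)I_B(Z_{2m})]=\mathbf E^{\delta_z}[a\,h(W)\gamma(W,B)]\qquad\text{for all }h,B.\tag{4.1}$$

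Setting $a(z,\cdot,\cdot)=0$ for the exceptional $z$ makes (4.1) hold for every $z$. The same construction with constant $W$ gives a function $a'(Z_0,Z_{2m})$ with $\mathbf Ea'\ge1-4\beta(m)$, and a single probability $\gamma'$, that satisfy the analogue of (4.1).

Let $L=4m$, and let block $k$ start at time $s=(k-1)L$. Given $Z$, draw independent Bernoulli variables $A_k,A'_k$ with success probabilities

$$a(Z_s,Z_{s+2m},Y_{[s,s+2m]})\qquad\text{and}\qquad a'(Z_{s+2m},Z_{s+4m}).$$

The marks $A_k$ will couple the conditional signal, and the marks $A'_k$ will regenerate the unconditioned chain.

**LEMMA 4.3.** *For every $\nu$ and $n\ge1$, with $K=\lfloor n/L\rfloor$,*

$$b^\nu(n)\le2\,\mathbf P^\nu(A_1+\dots+A_K\le K/2).$$

PROOF. Fix $k\le K$ and $s=(k-1)L$. Put $U=(Z_{[0,s]},A_1,\dots,A_{k-1})$, $V=Z_{\ge s+2m}$ and $W=Y_{[s,s+2m]}$. By (4.1) and the Markov property, the law of $V$ given $(U,W)$ and $A_k=1$ is $\mathbf P^{\gamma(W,\cdot)}$. So $U,V$ are independent given $W$ and $A_k=1$. The remaining coordinates of $Y_{[0,n]}$ are functions of $U$ or of $V$. Thus $U,V$ are also independent given $Y_{[0,n]}$ and $A_k=1$.

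Let $(\tilde Z,\tilde A)$ be a conditionally independent copy of $(Z,A)$ given $Y_{[0,n]}$, and let $\tau=\inf\{k\ge1:A_k=\tilde A_k=1\}$. Given $Y_{[0,n]}$ and $A_k=\tilde A_k=1$, the variables $U,\tilde U,V,\tilde V$ are independent, the last two have the same law, and $\{\tau=k\}$ is determined by $(U,\tilde U)$. Therefore $(Z_0,Z_n,Y_{[0,n]})$ and $(Z_0,\tilde Z_n,Y_{[0,n]})$ have the same law on $\{\tau=k\}$.

The law of the second triple is the conditional product of the first. Summing over $k$ gives $b^\nu(n)\le\Pr(\tau>K)$. On $\{\tau>K\}$, one of the sums $\sum_{k\le K}A_k$ and $\sum_{k\le K}\tilde A_k$ is at most $K/2$. The two sums have the same distribution. $\square$

### 4.3. *A renewal estimate.*

The next lemma allows us to treat all rates at once.

**LEMMA 4.4.** *Let $\xi\ge0$ be a random variable whose tail is $\psi$-small. If a measurable function $t:\mathbb R\to[0,1]$ satisfies*

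$$t(x)\le\tfrac12\,\mathbf Et(x-\xi)\qquad\text{for all }x\ge0,$$

*then $t$ is $\psi$-small, with constants that depend only on $\psi$ and the law of $\xi$.*

PROOF. After rescaling the argument of $\psi$, we may assume that $\mathbf P(\xi>x)\le Ce^{-\psi(x)}$. Then $\mathbf Ee^{\psi(\xi)/2}<\infty$, so there is a $c\in\,]0,1/2]$ with $\mathbf Ee^{c\psi(\xi)}\le3/2$. For $0\le v\le r$, concavity and subadditivity give

$$\psi(r)-\psi(r-cv)\le c\,(\psi(r)-\psi(r-v))\le c\,\psi(v).$$

Fix $x\ge0$ and let $B=\sup_{0\le s\le x}t(s)e^{\psi(cs)}<\infty$. For $0\le s\le x$, we apply the last inequality with $r=cs$ and $v=\xi$ to get

$$t(s)\le\tfrac12\mathbf P(\xi>cs)+\tfrac12B\,\mathbf E[e^{-\psi(cs-c\xi)};\,\xi\le cs]\le\big(\tfrac12C+\tfrac34B\big)e^{-\psi(cs)}.$$

Hence $B\le2C$, whatever the value of $x$. $\square$

**LEMMA 4.5.** *Let $M_k=A_kA'_k$. Under the stationary law, the sequence*

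$$K\mapsto\mathbf P\Big(\sum_{k=1}^K(1-M_k)\ge K/4\Big)$$

*is $\psi$-small.*

PROOF. By the choice of $m$, $p=\mathbf P(M_0=1)\ge99/100$. We may assume that $p<1$. Given $M_k=1$ and all earlier marks, $Z_{kL}$ has law $\gamma'$. Thus $(M_k)_{k\in\mathbb Z}$ is a stationary renewal sequence. The numbers $u_j=\mathbf P(M_j=1|M_0=1)$ satisfy $u_0=1$ and

$$|u_j-p|\le\beta((j-1)L)/p\qquad\text{for }j\ge2.$$

We first estimate $\sigma=\inf\{k\ge1:M_k=1\}$. Decomposing the event $\{M_n=1\}$ according to $\sigma$ gives

$$p\,\mathbf P(\sigma>n)=\mathbf E[u_{n-\sigma}-p;\,\sigma\le n]\qquad\text{for }n\ge1.$$

Let $\xi$ be a nonnegative integer variable, independent of $\sigma$, with $\mathbf P(\xi>i)=p^{-1}\sup_{j\ge i}(u_j-p)_+$ for $i\ge0$. This is a valid tail as $(1-p)/p\le1$, and it is $\psi$-small. Then

$$\mathbf P(\sigma>n)\le\mathbf P(\sigma\le n<\sigma+\xi)=\mathbf P(\sigma+\xi>n)-\mathbf P(\sigma>n).$$

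Lemma 4.4, applied to $t(x)=\mathbf P(\sigma>x+1)$, shows that $\sigma$ has a $\psi$-small tail.

Next let $\ell_1,\ell_2,\dots$ be the numbers of zeros between successive ones from time $\sigma$ on. They are i.i.d. Decomposing according to the last one at or before time zero gives

$$\mathbf P(\sigma>n)=p\sum_{i\ge n}\mathbf P(\ell_1\ge i)=p\,\mathbf E(\ell_1-n+1)_+\qquad\text{for }n\ge1.$$

In particular, $\mathbf E\ell_1=(1-p)/p\le1/99$. Let $\ell^*$ be an independent variable with the size-biased law of $\ell_1$. Its tail is $\psi$-small, since

$$\mathbf P(\ell^*>2n)=\frac{\mathbf E[\ell_1;\,\ell_1>2n]}{\mathbf E\ell_1}\le\frac{2\,\mathbf P(\sigma>n)}{1-p}.$$

Put $G=\ell_1+\dots+\ell_K$. The usual size bias computation (cf. [1]) gives

$$y\,\mathbf P(G>y)\le K\,\mathbf E[\ell_1;\,G>y]\le\mathbf EG\cdot\mathbf P(G+\ell^*>y).$$

Hence $t(x)=\mathbf P(G>2\mathbf EG+x)$ satisfies the hypothesis of Lemma 4.4 with $\xi=\ell^*$. It is therefore $\psi$-small, with constants independent of $K$.

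The number of zeros among $M_1,\dots,M_K$ is at most $\sigma-1+G$, and $2\mathbf EG+K/10<K/8$. The probability in the lemma is thus at most $\mathbf P(\sigma>K/8)+t(K/10)$. $\square$

PROOF OF THEOREM 4.1. By enlarging $C$, we may assume that $n\ge20L$. Put $K=\lfloor n/L\rfloor$ and $J=\lfloor K/4\rfloor$, so that $JL\ge n/5$.

The event in Lemma 4.3 implies that $\sum_{J<k\le K}(1-M_k)\ge K/4$. These marks involve the chain only from time $JL$ on. The probabilities of this last event under $\mathbf P^\nu$ and $\mathbf P$ therefore differ by at most $\|\nu\Gamma^{JL}-\lambda\|\le\|\nu\Gamma^{\lfloor n/5\rfloor}-\lambda\|$. Lemma 4.5 bounds its probability under $\mathbf P$. $\square$

## 5. Quantitative stability of the nonlinear filter.

We return to the model of Section 3.1, with a Markov signal of kernel $P$ and stationary law $\pi$. Now $\mathbf P^\mu$ denotes the law of the model with $X_0\sim\mu$, and $\Pi^\mu_n=\mathbf P^\mu(X_n\in\cdot\,|\mathcal Y_{[0,n]})$. Note that

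$$\beta(n)=\int\|P^n(x,\cdot)-\pi\|\,\pi(dx).$$

**THEOREM 5.1.** *Suppose that $\beta$ is $\psi$-small and that Assumption 3.2 holds. There are $C,c>0$ such that, whenever $\mu\le D\nu$ for a constant $D$,*

$$\mathbf E^\mu\|\Pi^\mu_n-\Pi^\nu_n\|\le D\big(Ce^{-\psi(cn)}+2\,\|\nu P^{\lfloor n/5\rfloor}-\pi\|\big)\qquad\text{for all }n\ge1.$$

PROOF. Let $\Xi=\mathbf P^\nu(X_n\in\cdot\,|X_0,Y_{[0,n]})$. As $d\mathbf P^\mu/d\mathbf P^\nu$ is a function of $X_0$, the kernel $\Xi$ is also the corresponding conditional law under $\mathbf P^\mu$. So $\Pi^\mu_n=\mathbf E^\mu(\Xi|\mathcal Y_{[0,n]})$, and

$$\mathbf E^\mu\|\Pi^\mu_n-\Pi^\nu_n\|\le\mathbf E^\mu\|\Xi-\Pi^\nu_n\|\le D\,\mathbf E^\nu\|\Xi-\Pi^\nu_n\|\le D\,b^{\bar\nu}(n),$$

where $\bar\nu(dx,dy)=\nu(dx)\Phi(x,dy)$. By Theorem 3.3, $N=1$. Theorem 4.1 applies, and $\|\bar\nu\Gamma^k-\lambda\|=\|\nu P^k-\pi\|$. $\square$

Every nonincreasing sequence that tends to zero is $\psi$-small for some $\psi$. The theorem therefore gives a rate for each Markov signal satisfying Assumption 3.1.

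With nondegenerate observations, the Bayes recursion defines $\Pi^\mu_n$ for every observation path, and mutually singular priors can be compared.

**COROLLARY 5.2.** *Suppose that the observations are nondegenerate, and that $\beta(n)$, $\|\mu P^n-\pi\|$ and $\|\nu P^n-\pi\|$ decay geometrically. Then*

$$\limsup_{n\to\infty}\frac1n\log\|\Pi^\mu_n-\Pi^\nu_n\|<0\qquad\mathbf P^\chi\text{-a.s.}$$

*for every initial law $\chi$ with $\|\chi P^n-\pi\|\to0$.*

PROOF. Let $\rho=(\mu+\nu)/2$. By Theorem 5.1 with $\psi(x)=x$, Markov's inequality and the Borel–Cantelli lemma, $\|\Pi^\mu_n-\Pi^\rho_n\|$ decays exponentially $\mathbf P^\mu$-a.s. Likewise, $\|\Pi^\nu_n-\Pi^\rho_n\|$ decays exponentially $\mathbf P^\nu$-a.s.

Lemma 3.7 of [19] states that, for nondegenerate observations, $\|\mu P^n-\chi P^n\|\to0$ implies that $\mathbf P^\mu$ and $\mathbf P^\chi$ are equivalent on $\mathcal Y_{\ge0}$. The same applies to $\nu$. Both statements therefore hold $\mathbf P^\chi$-a.s., and we conclude by the triangle inequality. $\square$

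For example, suppose that $\|P^n(x,\cdot)-\pi\|\le V(x)r^n$ for all $x$, where $r<1$ and $V$ is finite and $\pi$-integrable. Then the corollary covers all priors $\mu,\nu$ that integrate $V$, every $\chi$, and every strictly positive observation density.

## 6. On the necessity of the assumptions.

Assumption 3.1 cannot be dropped from Theorem 3.3, since $b=\beta$ for constant observations. For the same reason, $b$ cannot in general decay faster than $\beta$. The remaining hypotheses can be tested on a variant of the standard counterexample [2, 10, 20].

**EXAMPLE 6.1.** Let $\xi_n$ be i.i.d. uniform signs, let $X_n=(\xi_{n-1},\xi_n)$, and put $\epsilon_n=\xi_{n-1}\xi_n$. Then $\beta(n)=0$ for $n\ge2$.

Let $\Phi$ be any kernel that violates Assumption 3.2, say $\Phi(x_{+1},\cdot)\perp\Phi(x_{-1},\cdot)$, and let $Y_n$ have conditional law $\Phi(x_{\epsilon_n},\cdot)$. The observations determine the $\epsilon_n$. Thus $\xi_0$ is measurable with respect to both intersections in (1.1), although it is independent of $\mathcal Y$. Together with Theorem 3.3, this proves the following equivalence.

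*A kernel $\Phi$ satisfies Assumption 3.2 if and only if (1.1) holds for every absolutely regular signal and every observation kernel of the form $\Phi(h(x),\cdot)$ with $h$ measurable.*

Now let instead $Y_n=\epsilon_n\eta_n$, where the $\eta_n$ are i.i.d. signs of mean $\theta\in\,]0,1]$, independent of the signal. Given $Y_{[0,n]}$, the variables $\xi_0,\epsilon_0,\dots,\epsilon_n$ are independent, $\xi_0$ is uniform, and $\epsilon_k$ has mean $\theta Y_k$. As $\xi_{n-1}=\xi_0\epsilon_1\cdots\epsilon_{n-1}$, we find that

$$b(n)=\theta^{n-1}/2.$$

The case $\theta=1$ shows that the threshold $1/2$ in Theorem 2.1 is sharp. The case $\theta<1$ shows that rates faster than geometric are not inherited, and that the constant $c$ in Theorem 4.1 must depend on the observations.

Without a dominating measure, $N$ may be infinite, and the two directions of time may then behave differently.

**EXAMPLE 6.2.** Let $\xi_n$ be i.i.d. standard Gaussian, $X_n=(\xi_{n-1},\xi_n)$ and $Y_n=\xi_n-\xi_{n-1}/2$. As $\xi_n=\sum_{k\ge0}2^{-k}Y_{n-k}$, the second identity in (1.1) holds.

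The first fails. Indeed, $\xi_0$ can be computed from $\xi_n$ and $Y_{[1,n]}$ for every $n$. But it is not $\mathcal Y_{\ge0}$-measurable, because it is correlated with $\sum_{k\ge-1}2^{-k}\xi_k$, which is independent of $\mathcal Y_{\ge0}$. By Theorem 2.1, $N=\infty$.

Our results have some limitations. The constants in Theorem 4.1 depend on a block length at which $b$ is small, and we do not estimate that length. The observations are assumed to come from the model, whereas [7, 9] allow misspecification under their stronger hypotheses. Finally, the Markov property is not needed in Sections 2 and 3, but is essential to our proof of Theorem 4.1. We do not know whether mixing rates are inherited without it.
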